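\documentclass[12pt,onecolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\defeq}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\sloppy

\title{Aligned Jamming Can Achieve the Optimal Privacy-Accuracy Tradeoff in Secure Multiplication with Any Number of Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiplying $M$ private inputs in one round, with no error and no leakage to any $T$ colluding nodes, takes $MT+1$ nodes. With a smaller number $N$ of nodes, one can settle for differential privacy and pay a penalty in accuracy. The optimal tradeoff was found by Cadambe-Jeong-Calmon for $M=2$, and recently by Hu-Cadambe for $(M-1)T+1\le N\le MT$, which left open the case of fewer nodes. This work determines the tradeoff for \emph{all} $M$, $N$ and $T$. The optimal normalized mean squared error is the probability that a binomial variable with parameters $(M,\delta)$ is at least $\lceil N/T\rceil$, where $\delta$ is the normalized error of estimating one input from one private release. We then allow arbitrary nonlinear encoders and node operations, and obtain the exact tradeoff for every multilinear polynomial, and hence for every function of independent bits. The scheme splits each input into a common part and a private part, and aligns jamming signals with them at suitable directions and power levels. The converse comes from a recursive inequality between projections on tensor products.
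\end{abstract}

\section{Introduction}

Since Shamir's work on secret sharing in 1979 \cite{Shamir}, a basic question has been how much can be computed on shares without interaction (see \cite{BGW,BIW,HSS} and references therein). As in the protocol of Ben-Or, Goldwasser and Wigderson \cite{BGW}, the product of $M$ secrets is a linear combination of the local products of their shares, provided that the number of nodes $N$ and the collusion threshold $T$ satisfy $N\ge MT+1$. Barkol, Ishai and Weinreb \cite{BIW} showed that no sharing scheme over a finite field can do this with fewer nodes. A later line of work \cite{DCCJ,CJC,HC} considered real inputs and fewer nodes, with perfect secrecy relaxed to differential privacy (DP) \cite{DMNS} and exact recovery relaxed to a small mean squared error.

This work is concerned with the optimal tradeoff between privacy and accuracy in that setting. For $M=2$ the tradeoff was characterized by Cadambe, Jeong and Calmon \cite{CJC}. For general $M$, Hu and Cadambe \cite{HC} characterized it when $(M-1)T+1\le N\le MT$, and gave upper and lower bounds when $N=T+1$. To the best of our knowledge, the optimum has remained unknown throughout the range $T+1\le N\le (M-1)T$. We show that it is always a binomial tail (see Table~\ref{tab:intro}). The model of \cite{CJC,HC} restricts the encoders to add noise and the nodes to multiply. We also remove both restrictions, and find the exact optimum for every multilinear polynomial and every collusion pattern. For binary inputs this covers all functions. It links the threshold of \cite{BGW,BIW} with the optimality of randomized response when everything is observed by one party (cf.~\cite{KOV}).

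The scheme resembles the design that Chen and Li \cite{ChenLi} used for the interference channel with a helper. There, each signal has a common part and a private part. One jamming signal is aligned with the common parts at both eavesdroppers, and the private parts reach the eavesdroppers at the noise floor. The legitimate receivers recover both parts by noise removal and signal separation. Here, the coalitions of nodes are the eavesdroppers. A single sample of DP noise covers the common part identically at all nodes, so that collusion cannot average it out. The private part is sent below $T$ weak jamming signals, which fill the observation space of every coalition. The decoder separates the layers through the linear independence of monomials, which is analogous to the rational independence used in \cite{ChenLi}.

Layered noise was brought to secure multiplication in \cite{CJC}, and for the product our encoder is a variant of the encoding polynomials of \cite{HC}. Evaluation points close to zero were used for approximate coded computing in \cite{JDCC}. The new ingredients are the analysis for arbitrary $N$ and arbitrary privacy mechanisms, and the matching converse.

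\begin{table}[t]
\caption{Optimal normalized error for $M=4$ and $T=2$ (cf.~Theorem~\ref{thm:lin}).}
\label{tab:intro}
\centering
{\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N$ & $2$ & $3,4$ & $5,6$ & $7,8$ & $\ge 9$\\ \hline
error & $1-(1-\delta)^4$ & $6\delta^2-8\delta^3+3\delta^4$ & $4\delta^3-3\delta^4$ & $\delta^4$ & $0$\\ \hline
optimality & all nodes collude & this work & this work & \cite{HC} & cf.~\cite{BGW}\\ \hline
\end{tabular}}
\end{table}

The model is defined in Section~\ref{sec:system} and the results are stated in Section~\ref{sec:main}. Section~\ref{sec:example} works through one example. Sections~\ref{sec:ach}--\ref{sec:dec} contain the general scheme and the proofs of the main lemmas, Section~\ref{sec:converse} contains the converse, and Section~\ref{sec:conclusion} closes the paper. The remaining proofs are in the appendices. We write $[N]=\{1,\dots,N\}$. For random variables, $\langle f,g\rangle=\E[fg]$ and $\|f\|^2=\E f^2$. For symmetric operators, $A\succeq B$ means that $A-B$ is positive semidefinite, and $\Id$ is the identity. An empty sum is zero.

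\section{System model}\label{sec:system}

There are $M$ sources, $N$ nodes and one decoder. Source~$i$ holds a real input $a_i$, and the inputs are independent. Using randomness that is available to it alone, source~$i$ maps its input to shares $x_{i1},\dots,x_{iN}$, each a real vector, and sends $x_{ij}$ to node~$j$. The tuples $(a_i,x_{i1},\dots,x_{iN})$, $i\in[M]$, are therefore independent. Node~$j$ computes a real number $y_j$ with $\E y_j^2<\infty$, and the decoder combines these numbers with fixed coefficients:
\begin{align}
y_j=\phi_j(x_{1j},\dots,x_{Mj}),\qquad \hat f=d_0+\sum_{j=1}^N d_jy_j. \label{eq:model}
\end{align}
For a square-integrable target $f=f(a_1,\dots,a_M)$, the error of the scheme is $\|\hat f-f\|^2$. The linear decoder is the one used in \cite{CJC,HC}. Some restriction of this kind is needed, since a node could otherwise pack all its shares into one real number.

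A \emph{coalition} is a set $\Sc\subseteq[N]$ of at most $T$ nodes, where $1\le T\le N$. Its view of source~$i$ is $x_{i\Sc}=(x_{ij})_{j\in\Sc}$. The smallest number of coalitions that cover all the nodes is
\begin{align}
K\defeq\lceil N/T\rceil .
\end{align}
Fix $\epsilon>0$. A channel $Q$ with real input is $\epsilon$-DP if
\begin{align}
Q(B\,|\,a)\le e^{\epsilon}\,Q(B\,|\,a')\quad\text{for all events $B$ and all } |a-a'|\le1 .
\end{align}
A scheme is \emph{$\epsilon$-private} if the channel $a_i\to x_{i\Sc}$ is $\epsilon$-DP for every $i$ and every coalition $\Sc$. We denote by $D(f)$ the infimum of the error over all $\epsilon$-private schemes.

The problem of \cite{CJC,HC} concerns the product $f=a_1\cdots a_M$ and \emph{linear schemes}, in which
\begin{align}
x_{ij}=h_{ij}a_i+z_{ij},\qquad y_j=\prod_{i=1}^M x_{ij}. \label{eq:linear}
\end{align}
Here the $h_{ij}$ are constants. The noise vectors $(z_{i1},\dots,z_{iN})$ have finite second moments, and are independent of each other and of the inputs. We denote by $D_{\mathrm{lin}}$ the infimum of the error over all $\epsilon$-private linear schemes.

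We also consider a model with \emph{prescribed leakage}. A channel $a_i\to r_i$ is given for each source, and the pairs $(a_i,r_i)$ are independent. A coalition should learn no more than the release $r_i$. Precisely, a scheme is \emph{$\gamma$-secure} if for every $i$ and every coalition $\Sc$ there is a Markov chain $a_i\to r_i\to\tilde x$ such that $(a_i,x_{i\Sc})$ and $(a_i,\tilde x)$ are within total variation distance $\gamma$. We denote by $D_{\mathrm{leak}}(f)$ the limit, as $\gamma\downarrow0$, of the infimum of the error over all $\gamma$-secure schemes.

\section{Main result}\label{sec:main}

We use one result from the literature. Geng and Viswanath \cite{GV} proved that the minimum of $\E z^2$, over all noises $z$ for which $a\to a+z$ is $\epsilon$-DP, equals
\begin{align}
\sigma^2(\epsilon)=\frac{2^{-2/3}e^{-2\epsilon/3}(1+e^{-\epsilon})^{2/3}+e^{-\epsilon}}{(1-e^{-\epsilon})^2}, \label{eq:sigma}
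\end{align}
and that it is attained by a symmetric staircase density.

\begin{theorem}\label{thm:lin}
Let the inputs have zero mean and variance $\eta>0$. For all $M$, $N$, $T$ and $\epsilon$,
\begin{align}
D_{\mathrm{lin}}=\eta^M\sum_{m=K}^{M}\binom Mm\delta^m(1-\delta)^{M-m},\qquad \delta\defeq\frac{\sigma^2(\epsilon)}{\eta+\sigma^2(\epsilon)} . \label{eq:thmlin}
\end{align}
The value is the same if one requires $h_{ij}=1$ and $d_0=0$.
\end{theorem}

The range $(M-1)T+1\le N\le MT$ is the case $K=M$, where \eqref{eq:thmlin} reduces to the value $(\eta\delta)^M$ of \cite{CJC,HC}. For large $M$, the central limit theorem shows that $D_{\mathrm{lin}}/\eta^M$ falls from near one to near zero in a window of order $T\sqrt M$ around $N=\delta MT$. Relaxing perfect secrecy to DP thus multiplies the required number of nodes by $\delta$, to first order.

The second theorem allows every scheme of the form \eqref{eq:model}. For inputs with finite positive variances, let
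\begin{align}
\bar a_i\defeq\frac{a_i-\E a_i}{\sqrt{\Var (a_i)}},\qquad
\delta_i\defeq\inf\ \bigl\|\bar a_i-\E[\bar a_i\,|\,r]\bigr\|^2, \label{eq:deltai}
\end{align}
where the infimum is over all $\epsilon$-DP channels $a_i\to r$. The number $\delta_i$ depends only on $\epsilon$ and on the law of $a_i$.

\begin{theorem}\label{thm:multi}
For every multilinear polynomial $f=\sum_{I\subseteq[M]}c_I\prod_{i\in I}\bar a_i$,
\begin{align}
D(f)=\sum_{I\subseteq[M]}c_I^2\,\Pr\Bigl[\,\sum_{i\in I}B_i\ge K\Bigr], \label{eq:thmmulti}
\end{align}
where $B_1,\dots,B_M$ are independent Bernoulli variables with $\Pr[B_i=1]=\delta_i$.
\end{theorem}

\begin{corollary}\label{cor:bits}
If $a_i\in\{0,1\}$ and $\Pr[a_i=1]=\pi_i\in(0,1)$, then \eqref{eq:thmmulti} holds for every $f:\{0,1\}^M\to\R$, with $c_I$ the Fourier coefficients of $f$ and
\begin{align}
\delta_i=\frac{e^{\epsilon}}{e^{\epsilon}+\pi_i(1-\pi_i)(e^{\epsilon}-1)^2}. \label{eq:bits}
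\end{align}
\end{corollary}

When the leakage is prescribed, no assumption on $f$ or on the input alphabets is needed. Let $\mathsf E_i$ denote conditional expectation given $r_i$ and all the pairs $(a_\ell,r_\ell)$, $\ell\ne i$. These are commuting orthogonal projections. Hence
\begin{align}
f=\sum_{J\subseteq[M]}f_J,\qquad f_J\defeq\prod_{i\in J}(\Id-\mathsf E_i)\prod_{i\notin J}\mathsf E_i\ f \label{eq:ES}
\end{align}
is an orthogonal decomposition. It is the Efron-Stein decomposition \cite{ES} of $f$, conditioned on the releases.

\begin{theorem}\label{thm:leak}
For every square-integrable $f$ and all channels $a_i\to r_i$,
\begin{align}
D_{\mathrm{leak}}(f)=\sum_{|J|\ge K}\|f_J\|^2 . \label{eq:thmleak}
\end{align}
\end{theorem}

Finally, the collusion pattern matters only through its covering number.

\begin{theorem}\label{thm:pattern}
Let the coalitions form an arbitrary family $\Tc$ of sets with union $[N]$, and let $K$ be the smallest number of members of $\Tc$ that cover $[N]$. Then Theorems~\ref{thm:multi} and~\ref{thm:leak} and Corollary~\ref{cor:bits} remain true.
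\end{theorem}

The upper bounds in Theorems~\ref{thm:lin}--\ref{thm:leak} are proved in Section~\ref{sec:ach}, and the lower bounds in Section~\ref{sec:converse}. Corollary~\ref{cor:bits} and Theorem~\ref{thm:pattern} are proved in Appendices~\ref{app:bits} and~\ref{app:pattern}. An example comes first.

\section{Scheme example}\label{sec:example}

Consider the product of $M=4$ inputs of zero mean and unit variance, with $N=5$ and $T=2$, so that $K=3$. The classical scheme would need nine nodes, and the characterization in \cite{HC} starts at seven.

Source~$i$ forms a release $r_i=a_i+z_i$ with staircase noise, using a privacy parameter slightly below $\epsilon$. The \emph{common part} $v_{i,c}$ is the best linear estimate of $a_i$ from $r_i$, and the \emph{private part} is $v_{i,p}=a_i-v_{i,c}$. The two parts are orthogonal, and their powers are close to $1-\delta$ and $\delta$. With two Laplace jamming signals $u_{i,0},u_{i,1}$ and a large parameter $P$, node~$j$ receives
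\begin{align}
x_{ij}=v_{i,c}+\sqrt{P^{-1}}\,u_{i,0}+\sqrt{P^{-3}}\,j\,u_{i,1}+\sqrt{P^{-4}}\,j^2\,v_{i,p}.
\end{align}

Suppose that nodes~1 and~2 collude. Since $j^2=3j-2$ for $j=1,2$, their shares can be written as
\begin{align}
x_{ij}=v_{i,c}+\sqrt{P^{-1}}\bigl(u_{i,0}-2\sqrt{P^{-3}}\,v_{i,p}\bigr)+\sqrt{P^{-3}}\,j\,\bigl(u_{i,1}+3\sqrt{P^{-1}}\,v_{i,p}\bigr).
\end{align}
Wherever the private part appears, it is aligned with a much stronger jamming signal. For large $P$ the coalition therefore learns essentially only $r_i$.

The output of node~$j$ has the form $y_j=\sum_{n=0}^8C_n\,(j/P)^n$. The decoder treats the four weakest layers as noise, and separates $C_0,\dots,C_4$ from its five observations. As $P\to\infty$, the coefficients $C_1$ and $C_3$ vanish. The coefficient $C_{2m}$ tends to the sum of those terms of $\prod_i(v_{i,c}+v_{i,p})$ that have exactly $m$ private factors. So $C_0+\dots+C_4$ misses only the terms with three or four private factors. These terms are orthogonal, and the error approaches
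\begin{align}
4\delta^3(1-\delta)+\delta^4 .
\end{align}

To see that this is optimal, divide the nodes into the coalitions $\{1,2\}$, $\{3,4\}$ and $\{5\}$. The estimate $\hat f$ then lies in a sum of three tensor product spaces, and privacy keeps each $a_i$ at squared distance at least $\delta$ from the corresponding factor of each space. The next lemma turns these constraints on single inputs into the binomial tail. Here it is needed only with $\Ec_i=\mathrm{span}\{a_i\}$, $\Delta_i=\delta$ and $\beta=0$.

\begin{lemma}\label{lm:tensor}
For $i\in[M]$, let $\Hc_i$ be a real Hilbert space, $\Ec_i\subseteq\Hc_i$ a finite-dimensional subspace, and $\Delta_i$ a symmetric operator on $\Ec_i$ with $0\preceq\Delta_i\preceq\Id$. Let $\beta\ge0$, and let $\Vc_{i1},\dots,\Vc_{iK}\subseteq\Hc_i$ be closed subspaces such that
\begin{align}
\dist^2(v,\Vc_{ik})\ge\langle v,\Delta_iv\rangle-\beta\|v\|^2\quad\text{for all } v\in\Ec_i,\ k\in[K]. \label{eq:hyp}
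\end{align}
Put $\Delta_i^J=\Delta_i$ if $i\in J$ and $\Delta_i^J=\Id-\Delta_i$ otherwise, and define
\begin{align}
\Theta_{m,k}\defeq\sum_{J\subseteq[m]:\,|J|\ge k}\Delta_1^J\otimes\dots\otimes\Delta_m^J .
\end{align}
Then every $f\in\Ec_1\otimes\dots\otimes\Ec_M$ satisfies
\begin{align}
\dist^2\Bigl(f,\ \sum_{k=1}^K\Vc_{1k}\otimes\dots\otimes\Vc_{Mk}\Bigr)\ge\langle f,\Theta_{M,K}f\rangle-M\beta\|f\|^2 .
\end{align}
\end{lemma}
\begin{proof}
The proof is in Section~\ref{sec:tensor}.
\end{proof}

\section{Achievability}\label{sec:ach}

One scheme serves for Theorems~\ref{thm:lin}--\ref{thm:leak}. We first give the parts that the three cases share, and then evaluate the error in each case.

\subsubsection{Signal splitting}
Write the target as $f=F(v_1,\dots,v_M)$, where $v_i\in\R^L$ is a function of $a_i$, and $F$ is affine in each $v_i$ when the others are fixed. Source~$i$ generates a release $r_i$ from $a_i$ and splits
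\begin{align}
v_i=v_{i,c}+v_{i,p},
\end{align}
where $v_{i,c}$ is a function of $r_i$ alone and both parts are square-integrable. Table~\ref{tab:para} lists the choices. Define random variables $F_J$ by the expansion
\begin{align}
F(v_{1,c}+\tau_1v_{1,p},\dots,v_{M,c}+\tau_Mv_{M,p})=\sum_{J\subseteq[M]}F_J\prod_{i\in J}\tau_i . \label{eq:FJ}
\end{align}
Setting every $\tau_i=1$ gives $f=\sum_JF_J$.

\begin{table}[t]
\caption{Signal design for the three cases, with $0<\epsilon'<\epsilon$.}
\label{tab:para}
\centering
{\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & Theorem~\ref{thm:lin} & Theorem~\ref{thm:multi} & Theorem~\ref{thm:leak}\\ \hline
$v_i$ & $a_i$ & $a_i$ & bounded functions of $a_i$\\ \hline
$r_i$ & $a_i+z_i$, staircase noise for $\epsilon'$ & nearly optimal $\epsilon'$-DP release & prescribed\\ \hline
$v_{i,c}$ & $\eta\, r_i/(\eta+\sigma^2(\epsilon'))$ & $\E[a_i\,|\,r_i]$ & $\E[v_i\,|\,r_i]$\\ \hline
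\end{tabular}}
\end{table}

\subsubsection{Power levels and signal alignment}
Let $P\ge N$. Source~$i$ draws jamming vectors $u_{i,0},\dots,u_{i,T-1}\in\R^L$. Their entries are independent of each other and of everything else, and have density $\frac12e^{-|u|}$. The source forms the polynomial
\begin{align}
p_i(\xi)=v_{i,c}+P^{-1/2}\sum_{t=0}^{T-1}\xi^t\,u_{i,t}+\xi^T\,v_{i,p} \label{eq:poly}
\end{align}
and sends $x_{ij}=p_i(\xi_j)$ to node~$j$, where $\xi_j\defeq j/P$. Thus the jamming signals have the power levels $P^{-1},P^{-3},\dots,P^{-(2T-1)}$, and the private part lies just below them, at $P^{-2T}$. Each node evaluates $F$ on its shares. The decoder interpolates the outputs and evaluates the interpolant at $\xi=1$:
\begin{align}
y_j=F(x_{1j},\dots,x_{Mj}),\qquad d_0=0,\qquad d_j=\prod_{\ell\in[N]\setminus\{j\}}\frac{1-\xi_\ell}{\xi_j-\xi_\ell}. \label{eq:decoder}
\end{align}

\subsubsection{Privacy and error analysis}
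The following two lemmas describe what a coalition sees and what the decoder recovers.

\begin{lemma}\label{lm:view}
For every coalition $\Sc$ there are constants $b_0,\dots,b_{T-1}$ with $\sum_t|b_t|\le(N+1)^TP^{-1/2}$ such that $x_{i\Sc}$ is a fixed function of $v_{i,c}$ and
\begin{align}
\tilde u_{i,t}\defeq u_{i,t}-b_t\,v_{i,p},\qquad t=0,\dots,T-1 .
\end{align}
\end{lemma}
\begin{proof}
The proof is in Section~\ref{sec:view}.
\end{proof}

\begin{lemma}\label{lm:dec}
The outputs in \eqref{eq:decoder} are square-integrable, and $\hat f\to\sum_{|J|<K}F_J$ in mean square as $P\to\infty$. Consequently,
\begin{align}
\|\hat f-f\|^2\to\Bigl\|\sum_{|J|\ge K}F_J\Bigr\|^2 . \label{eq:limit}
\end{align}
\end{lemma}
\begin{proof}
The proof is in Section~\ref{sec:dec}.
\end{proof}

In the first two cases of Table~\ref{tab:para}, the release comes from an $\epsilon'$-DP channel $Q$, and $v_{i,p}=a_i-v_{i,c}(r_i)$. Given $a_i=a$ and $r_i=r$, the $\tilde u_{i,t}$ are independent Laplace variables centered at $-b_t(a-v_{i,c}(r))$. Call their joint density $g(\cdot\,|\,a,r)$. If $|a-a'|\le1$, then $g(\cdot\,|\,a,r)\le e^{b}g(\cdot\,|\,a',r)$ with $b=\sum_t|b_t|$. Therefore, for any event $B$ with sections $B_r$,
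\begin{align}
\int Q(dr\,|\,a)\int_{B_r}g(u\,|\,a,r)\,du\le e^{\epsilon'+b}\int Q(dr\,|\,a')\int_{B_r}g(u\,|\,a',r)\,du .
\end{align}
So the channel from $a_i$ to $(r_i,\tilde u_{i,0},\dots,\tilde u_{i,T-1})$ is $(\epsilon'+b)$-DP. By Lemma~\ref{lm:view}, the scheme is $\epsilon$-private once
\begin{align}
\epsilon'+(N+1)^TP^{-1/2}\le\epsilon, \label{eq:privacy}
\end{align}
which holds for all large $P$.

\subsection{Error analysis for linear schemes}

Here $F$ is the product. Let $\delta'=\sigma^2(\epsilon')/(\eta+\sigma^2(\epsilon'))$. Then $v_{i,c}=(1-\delta')(a_i+z_i)$ and $v_{i,p}=\delta'a_i-(1-\delta')z_i$. The shares have the form \eqref{eq:linear} with $h_{ij}=1-\delta'+\delta'\xi_j^T>0$. Dividing each share by $h_{ij}$ and rescaling $d_j$ makes $h_{ij}=1$, and changes neither the privacy nor $\hat f$. A direct computation gives
\begin{align}
\|v_{i,c}\|^2=(1-\delta')\eta,\qquad\|v_{i,p}\|^2=\delta'\eta,\qquad\langle v_{i,c},v_{i,p}\rangle=0 .
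\end{align}
By independence, the variables $F_J=\prod_{i\in J}v_{i,p}\prod_{i\notin J}v_{i,c}$ are orthogonal, and $\|F_J\|^2=\eta^M(\delta')^{|J|}(1-\delta')^{M-|J|}$. By \eqref{eq:limit} and \eqref{eq:privacy}, $D_{\mathrm{lin}}$ is at most the right side of \eqref{eq:thmlin} with $\delta'$ in place of $\delta$. Since \eqref{eq:sigma} is continuous, letting $\epsilon'\uparrow\epsilon$ proves the upper bound in Theorem~\ref{thm:lin}.

\subsection{Error analysis for multilinear polynomials}

Condition \eqref{eq:privacy} needs some slack in the privacy parameter. The next lemma shows that this slack costs nothing in the limit.

\begin{lemma}\label{lm:slack}
The infimum in \eqref{eq:deltai} is unchanged if it is restricted to channels that are $\epsilon'$-DP for some $\epsilon'<\epsilon$.
\end{lemma}
\begin{proof}
The proof is in Appendix~\ref{app:slack}.
\end{proof}

Choose such a channel for each source, let $\epsilon'<\epsilon$ be the largest of their privacy parameters, and take $F=f$. Put $\bar v_{i,c}=\E[\bar a_i\,|\,r_i]$, $\bar v_{i,p}=\bar a_i-\bar v_{i,c}$ and $\delta_i'=\|\bar v_{i,p}\|^2$. Then
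\begin{align}
F_J=\sum_{I\supseteq J}c_I\prod_{i\in J}\bar v_{i,p}\prod_{i\in I\setminus J}\bar v_{i,c}.
\end{align}
The variables $1,\bar v_{i,c},\bar v_{i,p}$ are orthogonal, with squared norms $1$, $1-\delta_i'$ and $\delta_i'$. Hence the terms belonging to different pairs $(I,J)$ are orthogonal, and the limit in \eqref{eq:limit} equals
\begin{align}
\sum_Ic_I^2\sum_{J\subseteq I:\,|J|\ge K}\ \prod_{i\in J}\delta_i'\prod_{i\in I\setminus J}(1-\delta_i').
\end{align}
By Lemma~\ref{lm:slack} we may let $\delta_i'\to\delta_i$. This proves the upper bound in Theorem~\ref{thm:multi}.

\subsection{Error analysis for prescribed leakage}\label{sec:achleak}

The class of $\gamma$-secure schemes does not depend on $f$. Thus the square roots of both sides of \eqref{eq:thmleak} are $1$-Lipschitz functions of $f$, and it is enough to prove \eqref{eq:thmleak} on a dense set. We take
\begin{align}
f=\sum_{\ell=1}^L\prod_{i=1}^Mv_i^{(\ell)}(a_i), \label{eq:dense}
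\end{align}
where $L$ is finite and the functions $v_i^{(\ell)}$ are bounded. Let $v_i=(v_i^{(1)},\dots,v_i^{(L)})$. Then \eqref{eq:dense} defines a function $F$ that is linear in each $v_i$. Since $v_{i,c}=\E[v_i\,|\,r_i]$, comparing \eqref{eq:ES} with \eqref{eq:FJ} gives $F_J=f_J$. So the limit in \eqref{eq:limit} is $\sum_{|J|\ge K}\|f_J\|^2$.

To generate $\tilde x$ from $r_i$, apply the function of Lemma~\ref{lm:view} to $v_{i,c}$ and to fresh Laplace vectors in place of the $\tilde u_{i,t}$. Given $(a_i,r_i)$, the law of the $\tilde u_{i,t}$ is the law of the fresh vectors shifted by $-b_tv_{i,p}$. These shifts tend to zero uniformly, because $v_{i,p}$ is bounded. Hence, for every $\gamma>0$, the scheme is $\gamma$-secure when $P$ is large. This proves the upper bound in Theorem~\ref{thm:leak}.

\section{Proof of Lemma~\ref{lm:tensor}}\label{sec:tensor}

For $0\le m\le M$ and $0\le k\le K$, let $\Pi_{m,k}$ be the orthogonal projection of $\Hc_1\otimes\dots\otimes\Hc_m$ onto the orthogonal complement of
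\begin{align}
\sum_{g=1}^k\Vc_{1g}\otimes\dots\otimes\Vc_{mg}. \label{eq:space}
\end{align}
An empty tensor product is $\R$. Thus $\Pi_{m,0}=\Id$, and $\Pi_{0,k}=0$ for $k\ge1$. The squared distance in the lemma is $\langle f,\Pi_{M,K}f\rangle$.

Fix $m,k\ge1$, and let $\Gamma$ be the orthogonal projection of $\Hc_m$ onto $\Vc_{mk}^\perp$. We claim that
\begin{align}
\Pi_{m,k}\succeq\Pi_{m-1,k}\otimes\Id+(\Pi_{m-1,k-1}-\Pi_{m-1,k})\otimes\Gamma . \label{eq:key}
\end{align}
The range of $\Pi_{m-1,k}$ is contained in that of $\Pi_{m-1,k-1}$. So the two terms on the right are orthogonal projections with orthogonal ranges, and their sum is an orthogonal projection. This sum annihilates each summand of \eqref{eq:space}:
\begin{itemize}
\item If $g<k$, both $\Pi_{m-1,k}$ and $\Pi_{m-1,k-1}$ annihilate $\Vc_{1g}\otimes\dots\otimes\Vc_{m-1,g}$.
\item If $g=k$, then $\Pi_{m-1,k}$ annihilates $\Vc_{1k}\otimes\dots\otimes\Vc_{m-1,k}$, and $\Gamma$ annihilates $\Vc_{mk}$.
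\end{itemize}
Its range is therefore contained in the range of $\Pi_{m,k}$, which proves \eqref{eq:key}.

We use a bar to denote the compression of an operator to the corresponding tensor product of the spaces $\Ec_i$, that is, the operator on that subspace with the same quadratic form. Compression preserves the order $\succeq$ and commutes with tensor products. Assumption \eqref{eq:hyp} says that $\bar\Gamma\succeq\Delta_m-\beta\,\Id$. Moreover, $0\preceq\bar\Pi_{m-1,k-1}-\bar\Pi_{m-1,k}\preceq\Id$. Since a tensor product of positive semidefinite operators is positive semidefinite, \eqref{eq:key} gives
\begin{align}
\bar\Pi_{m,k}&\succeq\bar\Pi_{m-1,k}\otimes\Id+(\bar\Pi_{m-1,k-1}-\bar\Pi_{m-1,k})\otimes\Delta_m-\beta\,\Id\nonumber\\
&=\bar\Pi_{m-1,k}\otimes(\Id-\Delta_m)+\bar\Pi_{m-1,k-1}\otimes\Delta_m-\beta\,\Id . \label{eq:rec}
\end{align}
Splitting the sum that defines $\Theta_{m,k}$ according to whether $m\in J$, we also have
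\begin{align}
\Theta_{m,k}=\Theta_{m-1,k}\otimes(\Id-\Delta_m)+\Theta_{m-1,k-1}\otimes\Delta_m . \label{eq:rec2}
\end{align}

We now show by induction on $m$ that $\bar\Pi_{m,k}\succeq\Theta_{m,k}-m\beta\,\Id$ for all $k$. If $m=0$ or $k=0$, then $\bar\Pi_{m,k}=\Theta_{m,k}$. Otherwise, insert the induction hypothesis into \eqref{eq:rec}. The operators $\Id-\Delta_m$ and $\Delta_m$ are positive semidefinite and sum to $\Id$, so \eqref{eq:rec2} yields
\begin{align}
\bar\Pi_{m,k}\succeq\Theta_{m,k}-(m-1)\beta\,\Id-\beta\,\Id .
\end{align}
The case $(m,k)=(M,K)$ is the lemma.

\section{Proof of Lemma~\ref{lm:view}}\label{sec:view}

A smaller coalition sees part of what a larger one sees, so we may assume $|\Sc|=T$. Write
\begin{align}
\prod_{j\in\Sc}(\xi-j/P)=\xi^T+\sum_{t=0}^{T-1}\kappa_t\,P^{t-T}\xi^t . \label{eq:vanish}
\end{align}
Up to sign, the $\kappa_t$ are the elementary symmetric polynomials in the elements of $\Sc$. Hence $\sum_t|\kappa_t|\le\prod_{j\in\Sc}(1+j)\le(N+1)^T$. The left side of \eqref{eq:vanish} vanishes at $\xi_j$ for $j\in\Sc$. Using this to eliminate $\xi_j^T$ from \eqref{eq:poly}, we obtain
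\begin{align}
x_{ij}=v_{i,c}+P^{-1/2}\sum_{t=0}^{T-1}\xi_j^t\bigl(u_{i,t}-\kappa_tP^{t-T+1/2}\,v_{i,p}\bigr),\qquad j\in\Sc .
\end{align}
Take $b_t=\kappa_tP^{t-T+1/2}$. As $t\le T-1$ and $P\ge1$, we have $|b_t|\le|\kappa_t|P^{-1/2}$, and the lemma follows.

\section{Proof of Lemma~\ref{lm:dec}}\label{sec:dec}

Since $F$ is affine in each argument and each $p_i$ has degree at most $T$, we can write
\begin{align}
F\bigl(p_1(\xi),\dots,p_M(\xi)\bigr)=\sum_{n=0}^{MT}C_n\xi^n .
\end{align}
Each $C_n$ is a polynomial in $P^{-1/2}$. Its coefficients are linear combinations of products with at most one square-integrable factor from each source, so they are square-integrable by independence. It follows that $\E y_j^2<\infty$. It also follows that, as $P\to\infty$, $C_n$ converges in mean square to its value without the jamming signals. Setting $\tau_i=\xi^T$ in \eqref{eq:FJ} identifies this value:
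\begin{align}
C_n\to\sum_{J:\,T|J|=n}F_J . \label{eq:Cn}
\end{align}

The estimate is $\hat f=\sum_n\omega_nC_n$, where $\omega_n=\sum_jd_j\xi_j^n$. For $n\le N-1$, Lagrange interpolation reproduces $\xi^n$ exactly, so $\omega_n=1$. This is the signal separation step. For $n\ge N$, we use $0\le1-\xi_\ell\le1$ and $|\xi_j-\xi_\ell|\ge1/P$ to get $|d_j|\le P^{N-1}$, and thus
\begin{align}
|\omega_n|\le N\cdot P^{N-1}(N/P)^n\le N^{n+1}/P\to0 .
\end{align}
This is the noise removal step. Together with \eqref{eq:Cn}, the two steps give $\hat f\to\sum_{J:\,T|J|<N}F_J$. Finally, $T|J|<N$ holds exactly when $|J|<K$.

\section{Converse}\label{sec:converse}

Fix a scheme, and choose coalitions $\Sc_1,\dots,\Sc_K$ that cover $[N]$. Let $\Hc_i$ be the space of square-integrable functions of $(a_i,x_{i1},\dots,x_{iN})$. Because the sources are independent, the square-integrable functions of all the inputs and shares form the space $\Hc_1\otimes\dots\otimes\Hc_M$, where the tensor product of random variables is their ordinary product. In each of the three cases we choose subspaces $\Vc_{ik}\subseteq\Hc_i$ such that
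\begin{align}
\hat f\in\sum_{k=1}^K\Vc_{1k}\otimes\dots\otimes\Vc_{Mk}, \label{eq:member}
\end{align}
and then apply Lemma~\ref{lm:tensor}.

\emph{1) Linear schemes.} Let $\Vc_{ik}$ be the span of $1$ and the shares $x_{ij}$, $j\in\Sc_k$. Then \eqref{eq:member} follows from \eqref{eq:linear}. An element of $\Vc_{ik}$ has the form $ca_i+z$, where $z$ is an affine function of the noise. If $c\ne0$, the channel $a\to a+z/c$ is obtained by processing the view of $\Sc_k$, so it is $\epsilon$-DP. Hence $\E z^2\ge c^2\sigma^2(\epsilon)$, which is also true for $c=0$. Since $a_i$ has zero mean and is independent of $z$,
\begin{align}
\|a_i-ca_i-z\|^2\ge(1-c)^2\eta+c^2\sigma^2(\epsilon)\ge\frac{\eta\,\sigma^2(\epsilon)}{\eta+\sigma^2(\epsilon)}=\delta\|a_i\|^2 .
\end{align}
So \eqref{eq:hyp} holds with $\Ec_i=\mathrm{span}\{a_i\}$, $\Delta_i=\delta$ and $\beta=0$. Then $\Theta_{M,K}$ is the binomial tail in \eqref{eq:thmlin}, and $\|f\|^2=\eta^M$. This completes the proof of Theorem~\ref{thm:lin}.

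\emph{2) Multilinear polynomials.} Let $\Vc_{ik}$ consist of all square-integrable functions of $x_{i\Sc_k}$. By independence, $\Vc_{1k}\otimes\dots\otimes\Vc_{Mk}$ consists of all square-integrable functions of $(x_{1\Sc_k},\dots,x_{M\Sc_k})$. It contains the constants and every $y_j$ with $j\in\Sc_k$, so \eqref{eq:member} holds. The channel $a_i\to x_{i\Sc_k}$ is $\epsilon$-DP, so \eqref{eq:deltai} gives
\begin{align}
\dist^2(c+c'\bar a_i,\Vc_{ik})=(c')^2\bigl\|\bar a_i-\E[\bar a_i\,|\,x_{i\Sc_k}]\bigr\|^2\ge(c')^2\delta_i
\end{align}
for all real $c,c'$. Thus \eqref{eq:hyp} holds with $\beta=0$, $\Ec_i=\mathrm{span}\{1,\bar a_i\}$ and $\Delta_i=\mathrm{diag}(0,\delta_i)$. The monomials $\prod_{i\in I}\bar a_i$ are orthonormal eigenvectors of $\Theta_{M,K}$, with eigenvalues $\Pr[\sum_{i\in I}B_i\ge K]$. This completes the proof of Theorem~\ref{thm:multi}.

\emph{3) Prescribed leakage.} As explained in Section~\ref{sec:achleak}, we may assume that $f$ has the form \eqref{eq:dense}. Keep the spaces $\Vc_{ik}$ of the previous case. Let $\Ec_i$ be the span of $v_i^{(1)},\dots,v_i^{(L)}$, and define $\Delta_i$ on $\Ec_i$ by
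\begin{align}
\langle v,\Delta_iv\rangle=\bigl\|v-\E[v\,|\,r_i]\bigr\|^2 .
\end{align}
This is the compression of $\Id-\mathsf E_i$ to $\Ec_i$. Hence $0\preceq\Delta_i\preceq\Id$ and $\langle f,\Theta_{M,K}f\rangle=\sum_{|J|\ge K}\|f_J\|^2$. The spaces $\Ec_i$ are finite-dimensional, so there is a constant $C$, independent of the scheme, with $\|v\|_\infty^2\le C\|v\|^2$ for all $i$ and $v\in\Ec_i$.

Let the scheme be $\gamma$-secure and let $v\in\Ec_i$. Write $\E[v\,|\,x_{i\Sc_k}]=\psi(x_{i\Sc_k})$ with $|\psi|\le\|v\|_\infty$ everywhere. The squared error of $\psi$ takes values in $[0,4\|v\|_\infty^2]$, so
\begin{align}
\dist^2(v,\Vc_{ik})&\ge\|v-\psi(\tilde x)\|^2-4\gamma\|v\|_\infty^2\nonumber\\
&\ge\langle v,\Delta_iv\rangle-4C\gamma\|v\|^2,
\end{align}
where the last step uses the Markov chain $a_i\to r_i\to\tilde x$. Lemma~\ref{lm:tensor} now gives
\begin{align}
\|\hat f-f\|^2\ge\sum_{|J|\ge K}\|f_J\|^2-4MC\gamma\|f\|^2 .
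\end{align}
Letting $\gamma\downarrow0$ completes the proof of Theorem~\ref{thm:leak}.

\section{Conclusion}\label{sec:conclusion}

For one-round secure multiplication with a linear decoder, the optimal tradeoff between differential privacy and accuracy is a binomial tail, whatever the numbers of inputs, nodes and colluders. Aligned jamming lets the decoder recover every term with fewer than $\lceil N/T\rceil$ private factors, and the converse shows that no encoder or node operation gives a smaller error. The same holds for all multilinear polynomials, and for all square-integrable functions when the leakage is prescribed.

Three questions are not settled here. The optimum is approached with decoder coefficients of order $P^{N-1}$, and the best tradeoff at a given numerical precision is unknown. The converse needs independent inputs. Lastly, for functions of nonbinary inputs that are not multilinear, we have not determined $D(f)$, since different coalitions might then benefit from different DP mechanisms.

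\appendices

\section{Proof of Lemma~\ref{lm:slack}}\label{app:slack}

Take an $\epsilon$-DP channel $Q$ and an estimator $\psi$ such that $\|\bar a_i-\psi(r)\|^2$ is as close to $\delta_i$ as desired. By truncation we may assume that $\psi$ is bounded. For an integer $n\ge2$, let $\mathrm{cl}(a)$ be the point of $[-n,n]$ nearest to $a$, and define
\begin{align}
Q_n(\cdot\,|\,a)=\Bigl(1-\frac1n\Bigr)Q(\cdot\,|\,\mathrm{cl}(a))+\frac1n\,Q(\cdot\,|\,0).
\end{align}
Let $|a-a'|\le1$, and let $B$ be an event. Then $|\mathrm{cl}(a)-\mathrm{cl}(a')|\le1$. Also, $n$ applications of the DP inequality give $Q_n(B\,|\,a')\le e^{n\epsilon}Q(B\,|\,0)$. Therefore
\begin{align}
Q_n(B\,|\,a)&\le e^\epsilon Q_n(B\,|\,a')-\frac{e^\epsilon-1}{n}\,Q(B\,|\,0)\nonumber\\
&\le\Bigl(e^\epsilon-\frac{e^\epsilon-1}{n}\,e^{-n\epsilon}\Bigr)Q_n(B\,|\,a').
\end{align}
So $Q_n$ is $\epsilon'$-DP for some $\epsilon'<\epsilon$. The error of $\psi$ under $Q_n$ exceeds its error under $Q$ by at most
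\begin{align}
\E\Bigl[\bigl(|\bar a_i|+\sup|\psi|\bigr)^2\Bigl(\frac1n+\mathbf 1\{|a_i|>n\}\Bigr)\Bigr].
\end{align}
This tends to zero as $n\to\infty$, by dominated convergence.

\section{Proof of Corollary~\ref{cor:bits}}\label{app:bits}

Every function on $\{0,1\}^M$ is a multilinear polynomial, so only \eqref{eq:bits} needs proof. It expresses the known optimality of randomized response (cf.~\cite{KOV}), and we include the short argument.

Drop the index $i$, and let $q=\Pr[a=1\,|\,r]$. For an $\epsilon$-DP channel, the likelihood ratio between the inputs $1$ and $0$ lies in $[e^{-\epsilon},e^\epsilon]$. Hence $q_-\le q\le q_+$, where $q_\pm=\pi e^{\pm\epsilon}/(\pi e^{\pm\epsilon}+1-\pi)$. From $\E q=\pi$ and $\E[(q_+-q)(q-q_-)]\ge0$ we get
\begin{align}
\Var(q)\le(q_+-\pi)(\pi-q_-)=\frac{\pi^2(1-\pi)^2(e^\epsilon-1)^2}{e^\epsilon+\pi(1-\pi)(e^\epsilon-1)^2}.
\end{align}
Equality holds for the channel that outputs the bit $\mathbf 1\{a>1/2\}$ flipped with probability $1/(1+e^\epsilon)$, and this channel is $\epsilon$-DP on $\R$. The error in \eqref{eq:deltai} equals $1-\Var(q)/(\pi(1-\pi))$, which gives \eqref{eq:bits}.

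\section{Proof of Theorem~\ref{thm:pattern}}\label{app:pattern}

Section~\ref{sec:converse} uses only that $K$ coalitions cover the nodes, so the lower bounds are unchanged. For the upper bounds we keep the splitting of Section~\ref{sec:ach}. In place of \eqref{eq:poly} we use a real-valued form of replicated secret sharing \cite{ISN}, with the multiplication rule of \cite{BIW}. Source~$i$ draws a Laplace vector $u_{i,\Sc}$ for each $\Sc\in\Tc$ and forms the pieces
\begin{align}
w_{i,\Sc}=\frac{v_{i,p}}{|\Tc|}+\sqrt P\Bigl(u_{i,\Sc}-\frac1{|\Tc|}\sum_{\Sc'\in\Tc}u_{i,\Sc'}\Bigr),
\end{align}
which sum to $v_{i,p}$. Node~$j$ receives $v_{i,c}$ and every piece $w_{i,\Sc}$ with $j\notin\Sc$.

A coalition $\Sc$ does not receive $w_{i,\Sc}$. Every other piece is a function of $u_{i,\Sc}-P^{-1/2}v_{i,p}$ and the vectors $u_{i,\Sc'}$, $\Sc'\ne\Sc$. So the view has the form given in Lemma~\ref{lm:view}, with one coefficient equal to $P^{-1/2}$ and the rest zero. The privacy and security arguments of Section~\ref{sec:ach} therefore apply for large $P$.

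The variable $F_J$ depends only on the common parts and on the private parts $v_{i,p}$, $i\in J$, and it is linear in each of the latter. It is thus a sum of square-integrable terms, each of which involves the common parts and one piece $w_{i,\Sc^{(i)}}$ for every $i\in J$. If $|J|<K$, some node lies outside $\bigcup_{i\in J}\Sc^{(i)}$ and can compute that term. Assign each term to one such node, and let each node output the sum of its terms. The outputs add up to exactly $\sum_{|J|<K}F_J$. The error is then the limit in \eqref{eq:limit}, which was evaluated in Section~\ref{sec:ach}.

\end{document}
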